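\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\G}{\mathbf G}
\newcommand{\B}{\mathsf B}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\dlim}[1]{\varprojlim\nolimits^{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{The isonaturality problem for quasi-algebraic stacks}
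\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieblich and Osserman asked whether every quasi-algebraic stack is determined
by its functor of isomorphism classes. We show that this holds if and only if
certain second derived limits, indexed by the ordinals of the universe, vanish.
The question is therefore undecidable: the answer is yes in a weakly compact
universe, and under $V=L$ it is no in every other universe. For stacks covered
by a scheme the answer is always yes. For Artin stacks with countably many
charts of finite type it is enough to test on quasi-projective schemes, and in
the Deligne--Mumford case on affine schemes. Neither of these last two
hypotheses can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a base scheme $S$. For a stack $\ms X$ over $S$, let $F_{\ms X}(T)$ be the
set of isomorphism classes in the fiber category $\ms X_T$. Lieblich and
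Osserman \cite{LO} call a quasi-algebraic stack $\ms X$ \emph{isonatural} if
every quasi-algebraic stack $\ms Y$ with $F_{\ms Y}\cong F_{\ms X}$ is
isomorphic to $\ms X$. Their main result \cite[Theorem 3.1.8]{LO} establishes
this in five cases, some with hypotheses on the base: bald Artin stacks,
classifying stacks of finite \'etale groups and of abelian groups, and Brauer
gerbes banded by finite diagonalizable groups and by $\G_m$. They leave the
general case open.

\begin{question}[Lieblich--Osserman]
Is every quasi-algebraic stack isonatural?
\end{question}

We know of no later work in the literature on this question. The purpose of
this paper is to settle it, and to find out how few test schemes are needed for
the stacks of moduli theory.

Two phenomena are involved. The first is geometric. A presentation of a stack
can be assembled into one scheme, in which each isomorphism of objects is
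replaced by a projective line joining them. Maps from $\PP^1$ to a group space
are constant, so the isomorphism class of a single object on this scheme
remembers a whole descent datum. This reconstructs every quasi-algebraic stack
which is covered by a scheme. The construction extends the binanas and trinanas
of \cite[\S2.7]{LO}. It is an algebraic double mapping cylinder, in the spirit
of Segal's realizations \cite{Se}, made from pinchings like those of Ferrand
\cite{Fe}.

The second phenomenon resembles the phantom maps of homotopy theory. A
quasi-algebraic stack need not be covered by a scheme. It is only a long
increasing union of stacks which are, and the reconstructions of these pieces
fit together up to an obstruction in a group $\dlim2$. We show that whenever
such a group is non-zero, there is a non-trivial $\G_m$-gerbe with the same
functor as the trivial one.

\subsection{Notation and basic definitions}

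As in \cite[\S1.1]{LO}, the scheme $S$ is quasi-separated and stacks have small
fiber categories in the sense of a Grothendieck universe. Precisely, we work in
ZFC and fix a universe $V_\kappa$, where $\kappa$ is an uncountable strongly
inaccessible cardinal. A set is \emph{small} if its cardinality is less than
$\kappa$. Schemes and algebraic spaces lie in the universe unless we say
otherwise. A \emph{stack} is an fppf stack in groupoids on $S$-schemes whose
fiber categories are equivalent to small ones. We write $[\ms X,\ms Y]$ for the
set of $2$-isomorphism classes of morphisms $\ms X\to\ms Y$.
``Representable'' means representable by algebraic spaces. We put no separation
hypotheses on algebraic spaces or Artin stacks except those stated.

\begin{defn}[{\cite[Definition 1.1.3]{LO}}]\label{D:qa}
A stack $\ms X$ is \emph{quasi-algebraic} if
\begin{enumerate}
\item its diagonal is representable, separated and quasi-compact;
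\item its inertia is locally of finite presentation over $\ms X$;
\item $\ms X_{U\amalg_{U_0}Z}\to\ms X_U\times_{\ms X_{U_0}}\ms X_Z$ is an
equivalence for every diagram $U\leftarrow U_0\to Z$ of affine $S$-schemes in
which $U_0\to U$ is a nilpotent closed immersion.
\end{enumerate}
\end{defn}

\begin{defn}
A stack $\ms X$ is \emph{bounded} if there is an epimorphism $U\to\ms X$ from a
scheme, that is, a morphism through which every object of $\ms X$ factors fppf
locally.
\end{defn}

Artin stacks are bounded. So is every stack locally of finite presentation over
$S$, since the finitely presented algebras over the affine opens of $S$ form a
small set up to isomorphism. Boundedness depends only on $F_{\ms X}$.

\begin{defn}
A \emph{small system} is an inverse system $A=(A_\alpha)_{\alpha<\kappa}$ of
small abelian groups. We write the transition maps as $a\mapsto a|_\alpha$. For
$\gamma\le\kappa$, an \emph{$n$-cochain on $\gamma$} is a family of elements
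$c(\alpha_0,\dots,\alpha_n)\in A_{\alpha_0}$ indexed by
$\alpha_0<\dots<\alpha_n<\gamma$. The differential is
$$dc(\alpha_0,\dots,\alpha_{n+1})=\sum_i(-1)^i
c(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_{n+1})|_{\alpha_0}.$$
The cohomology of the complex of cochains on $\kappa$ is the derived limit
$\dlim n A$.
\end{defn}

The cardinal $\kappa$ is \emph{weakly compact} if every inverse system of
non-empty small sets indexed by $\kappa$ has non-empty limit. (This is the tree
property.) The least inaccessible cardinal is not weakly compact.

\subsection{Summary of results}

Our main theorem says exactly when the Question has a positive answer.

\begin{thm}\label{T:main}
For any non-empty $S$, the following are equivalent.
\begin{enumerate}
\item Every quasi-algebraic stack is isonatural.
\item For all stacks $\ms X,\ms Y$ with representable diagonals, every
isomorphism $F_{\ms X}\to F_{\ms Y}$ is induced by an isomorphism
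$\ms X\to\ms Y$.
\item $\dlim2A=0$ for every small system $A$.
\end{enumerate}
These conditions hold if $\kappa$ is weakly compact. Under the axiom of
constructibility $V=L$, they hold only if $\kappa$ is weakly compact.
\end{thm}

\begin{cor}\label{C:undecidable}
Assume that weakly compact cardinals are consistent with ZFC. Then ZFC, together
with the hypothesis that $V_\kappa$ is a universe, neither proves nor refutes
that all quasi-algebraic stacks over $\Spec\Z$ are isonatural.
\end{cor}

For morphisms the dividing line can be drawn without $V=L$.

\begin{thm}\label{T:morphisms}
If $\kappa$ is weakly compact, then $[\ms X,\ms Y]\to\Hom(F_{\ms X},F_{\ms Y})$
is bijective for all stacks with representable diagonals. If $\kappa$ is not
weakly compact and $S$ is non-empty, then this map fails to be injective for
$\ms Y=\B\G_m$ and some quasi-algebraic $\ms X$.
\end{thm}

In particular, morphisms cannot be reconstructed in the smallest universe. We do
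not know whether ZFC alone refutes condition (3) of Theorem \ref{T:main} for that
particular universe.

The counterexamples are necessarily unbounded. In any universe, every bounded
quasi-algebraic stack is isonatural (Theorem \ref{T:bounded}), and this includes
all five cases of \cite[Theorem 3.1.8]{LO}. For the usual moduli stacks, a small
part of the functor already suffices.

\begin{thm}\label{T:tests}
Let $S$ be affine, and let $\ms X$ and $\ms Y$ be quasi-separated Artin stacks,
each a countable union of quasi-compact open substacks. Let $\mc C$ be the
category of
\begin{enumerate}
\item quasi-projective $S$-schemes, assuming $S$ is Noetherian and $\ms X,\ms Y$
are locally of finite type; or
\item affine $S$-schemes, assuming $\ms X,\ms Y$ are Deligne--Mumford; or
\item smooth affine $S$-schemes, assuming $\ms X,\ms Y$ are smooth and
Deligne--Mumford with separated diagonals.
\end{enumerate}
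Then every isomorphism $F_{\ms X}|_{\mc C}\to F_{\ms Y}|_{\mc C}$ is induced by
an isomorphism $\ms X\to\ms Y$. If $\ms X$ is quasi-compact, then
$[\ms X,\ms Y]\to\Hom(F_{\ms X}|_{\mc C},F_{\ms Y}|_{\mc C})$ is bijective.
\end{thm}

In Section \ref{S:counter} we show that (1) fails for smooth stacks over $\CC$
with $\aleph_1$ charts, and that affine schemes detect morphisms to an Artin
stack only if it is Deligne--Mumford.

\section{Bounded stacks}

\subsection{Summary of results}

This section uses no special property of $\kappa$. We prove Theorem
\ref{T:tests} together with the following.

\begin{thm}\label{T:bounded}
Let $\ms X$ and $\ms Y$ be stacks with representable diagonals, with $\ms X$
bounded. Then $[\ms X,\ms Y]\to\Hom(F_{\ms X},F_{\ms Y})$ is bijective, and a
morphism $f:\ms X\to\ms Y$ is an isomorphism if $F_f$ is.
\end{thm}

Both are deduced from one statement, which we prove in three settings at once.
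Each setting consists of a full subcategory $\mc T$ of $S$-schemes, a curve
$\Lambda\subset\PP^1_\Z$, and hypotheses on the stacks.
\begin{itemize}
\item[(I)] $\mc T$ consists of all $S$-schemes, $\Lambda=\PP^1$, and $\ms X$ is
bounded.
\item[(II)] $S$ is affine and Noetherian, $\mc T$ consists of the schemes which
are affine over some quasi-projective $S$-scheme, $\Lambda=\PP^1$, and $\ms X$
is a quasi-compact quasi-separated Artin stack.
\item[(III)] $S$ is affine, $\mc T$ consists of the affine $S$-schemes,
$\Lambda=\PP^1\smallsetminus\{1\}$, $\ms X$ is a quasi-compact quasi-separated
Artin stack, and $\ms Y$ is Deligne--Mumford.
\end{itemize}

\begin{prop}\label{P:key}
Let $\ms X$ and $\ms Y$ have representable diagonals. In each of the settings
\textup{(I)--(III)}, the map
$[\ms X,\ms Y]\to\Hom(F_{\ms X}|_{\mc T},F_{\ms Y}|_{\mc T})$ is bijective.
\end{prop}

\subsection{Rigidity of automorphism groups}

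\begin{lem}\label{L:identity}
Let $P\to B$ be a smooth morphism of schemes with a section $\sigma$. If two
morphisms $g_1,g_2$ from $P$ to an algebraic space $G$ agree on every
infinitesimal neighborhood of $\sigma$, then they agree on an open neighborhood
of $\sigma(B)$.
\end{lem}

\begin{proof}
We may replace $B$ by an \'etale neighborhood of a given point, and $P$ by an
\'etale $P$-scheme to which $\sigma$ lifts. So we may suppose that
$g_1\sigma=g_2\sigma$ lifts to an affine scheme $H$ \'etale over $G$. Replace $P$
by $P\times_{G\times G}(H\times H)$. Then $g_1$ and $g_2$ lift to $H$. The lifts
agree along $\sigma$, and hence on its infinitesimal neighborhoods, because
$H\to G$ is \'etale. Thus we may assume that $G$ is affine.

We may also assume that $B=\Spec A$, and that $(P,\sigma)$ is the base change of
a smooth affine scheme with section $(P_0,\sigma_0)$ over a finitely generated
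subring $A_0\subset A$. The union of those connected components of fibers of
$P_0$ which meet $\sigma_0$ is open \cite[15.6.5]{EGA}. Shrinking again, we may
assume that the fibers are geometrically integral.

Let $I\subset\mc O(P)$ and $I_0\subset\mc O(P_0)$ be the ideals of the sections.
It suffices to show that any $h\in\bigcap I^n$ is zero. Enlarge $A_0$ so that
$h\in\mc O(P_0)$. Each $\mc O(P_0)/I_0^n$ is flat over $A_0$, so it injects into
$\mc O(P)/I^n$, and $h\in\bigcap I_0^n$. By Krull's intersection theorem
$(1+i)h=0$ for some $i\in I_0$. The function $1+i$ is a non-zero-divisor on every
fiber of the flat morphism of Noetherian schemes $P_0\to\Spec A_0$. It is
therefore a non-zero-divisor, and $h=0$.
\end{proof}

\begin{lem}\label{L:rigid}
Let $G$ be a group algebraic space over a scheme $V$. Suppose that
$\Lambda=\PP^1$, or that $\Lambda=\PP^1\smallsetminus\{1\}$ and $G$ is
unramified. Then $G(V)\to G(\Lambda_V)$ is bijective.
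\end{lem}

\begin{proof}
Given $f\in G(\Lambda_V)$, we must show that $g(a,b)=f(a)^{-1}f(b)$ equals the
identity $e$ on $\Lambda^2_V$. Let $\mc I$ be the ideal of the diagonal, let
$\pi:\Lambda_V\to V$ be the projection, and put $\omega=e^*\Omega_{G/V}$. We have
$g=e$ modulo $\mc I$. If $g=e$ modulo $\mc I^n$, then the difference between $g$
and $e$ modulo $\mc I^{n+1}$ is a homomorphism
$$\pi^*\omega\to\mc I^n/\mc I^{n+1}\cong\Omega_{\Lambda_V/V}^{\otimes n}.$$
It vanishes, in the first case because $\pi_*\mc O(-2n)=0$ and in the second
because $\omega=0$. By induction and Lemma \ref{L:identity}, $g=e$ on an open
neighborhood $O$ of the diagonal.

The triples $(a,b,c)$ with $(a,b),(b,c)\in O$ form an open subscheme of
$\Lambda^3_V$. Its projection $(a,c)$ to $\Lambda^2_V$ is smooth. It is also
surjective, since two non-empty opens in a geometric fiber of $\Lambda$ meet. On
this cover $g(a,c)=g(a,b)g(b,c)=e$.
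\end{proof}

Since $\Lambda$ has a section, it follows that in each setting the pullback
functor $\ms Y_V\to\ms Y_{\Lambda_V}$ is fully faithful.

\subsection{Bunches}

\begin{defn}
A \emph{bunch} $\Gamma$ is a diagram of $S$-schemes
$U^0\xleftarrow{p}E\xrightarrow{q}U^\infty$, together with partitions of the three
schemes into non-empty affine open subschemes. The pieces of $U^0$ and $U^\infty$
are \emph{vertices}, and those of $E$ are \emph{edges}. We require $p$ and $q$ to
map each edge into a vertex. A \emph{morphism of bunches} is a map of diagrams
which sends vertices into vertices and edges into edges, with only finitely many
edges going into any given edge.

For a stack $\ms X$, let $\ms X_\Gamma$ be the groupoid of triples
$x=(x^0,x^\infty,\xi)$, with $x^0\in\ms X_{U^0}$, $x^\infty\in\ms X_{U^\infty}$,
and $\xi:p^*x^0\to q^*x^\infty$ an isomorphism. Let $F_{\ms X}(\Gamma)$ be its set
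of isomorphism classes.
\end{defn}

In settings (II) and (III) we only allow \emph{finite} bunches, those with
finitely many vertices and edges.

We attach a scheme $N_\Gamma$ to each bunch. If $U$ is a vertex and $(E_j)$ are
the edges mapping to it, put
$$N_U=\Spec\Big(\mc O(U)\oplus\bigoplus_j t_j\,\mc O(E_j)[t_j]\Big),$$
where the product of the summands for $j\ne j'$ is zero. The projection
$N_U\to U$ has a section, defined by the ideal $\bigoplus_j$. The natural ring map
$\mc O(N_U)\to\mc O(E_j)[t_j]$ has kernel and cokernel killed by $t_j$. Hence the
open subschemes $\{t_j\ne0\}$ are isomorphic to $E_j\times\G_m$, and they are
pairwise disjoint. Let $N^0$ and $N^\infty$ be the disjoint unions of the $N_U$
over the vertices in $U^0$ and in $U^\infty$. Each contains $E\times\G_m$ as an
open subscheme. We define $N_\Gamma$ by gluing $N^0$ to $N^\infty$ along
$E\times\G_m$ by $t\mapsto t^{-1}$.

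This is functorial in $\Gamma$: a morphism $\Gamma'\to\Gamma$ pulls $bt_j^n$ back
to the finite sum of the $b|_{E_{j'}}t_{j'}^n$ over the edges $E_{j'}$ mapping to
$E_j$. The bunch $E_j=E_j=E_j$ gives $\PP^1_{E_j}$, so there are maps
$h_j:\PP^1_{E_j}\to N_\Gamma$. At $0$ and $\infty$ they are $p$ and $q$, followed
by the sections $U^0\to N_\Gamma$ and $U^\infty\to N_\Gamma$. When $U^0=U^\infty=T$
and $E$ consists of two or three copies of $T$, the scheme $N_\Gamma$ is the
binana or trinana of \cite{LO}.

If $\Gamma$ is finite, the functions $\sum t_j$ on $N^0$ and $N^\infty$ define an
affine morphism $N_\Gamma\to\PP^1_S$, natural in $\Gamma$. In setting (III) we
replace $N_\Gamma$ by the preimage of $\Lambda_S$, which is affine, and restrict
all constructions to it. Thus in every setting $N_\Gamma$ lies in $\mc T$, and we
have maps $h_j:\Lambda_{E_j}\to N_\Gamma$ in $\mc T$.

Given $x\in\ms X_\Gamma$, pull $x^0$ back to $N^0$ and $x^\infty$ back to
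$N^\infty$, and glue by $\xi$. This gives a functor
$$N:\ms X_\Gamma\to\ms X_{N_\Gamma},$$
compatible with morphisms of stacks and of bunches.

Call an object $y$ over $N_\Gamma$ \emph{straight} if each $h_j^*y$ is isomorphic
to the pullback of an object over $E_j$. The objects $N(x)$ are straight. Suppose
$y\in\ms Y_{N_\Gamma}$ is straight, and let $\sigma_j$ be an isomorphism from
$h_j^*y$ to such a pullback. By Lemma \ref{L:rigid}, the isomorphism
$(\sigma_j|_\infty)^{-1}\circ\sigma_j|_0$ does not depend on this choice. These
isomorphisms, together with $y|_{U^0}$ and $y|_{U^\infty}$, form an object
$M(y)\in\ms Y_\Gamma$. Independence of choices shows that $M$ is a functor
compatible with morphisms of bunches. Taking for $\sigma_j$ the trivialization
given by the gluing isomorphism, we get
\begin{equation}\label{E:MN}
M(N(y))\cong y\qquad\text{for all }y\in\ms Y_\Gamma.
\end{equation}

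\begin{lem}\label{L:extend}
A natural transformation $\phi:F_{\ms X}|_{\mc T}\to F_{\ms Y}|_{\mc T}$
determines maps $\phi_\Gamma:F_{\ms X}(\Gamma)\to F_{\ms Y}(\Gamma)$, natural in
$\Gamma$, with the following properties.
\begin{enumerate}
\item If $\phi$ is induced by $f:\ms X\to\ms Y$, then $\phi_\Gamma[x]=[f(x)]$.
\item Let $Z\in\mc T$, and let $z:Z\to\ms X$ and $z':Z\to\ms Y$ satisfy
$\phi[z]=[z']$. Then $\phi_\Gamma[z(u)]=[z'(u)]$ for all $u\in Z_\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By naturality, $\phi$ takes straight classes to straight classes. Put
$\phi_\Gamma[x]=M(\phi[N(x)])$. In (1) we have $\phi[N(x)]=[N(f(x))]$. In (2),
$N(u)$ is a morphism $N_\Gamma\to Z$ in $\mc T$, and
$$\phi[N(z(u))]=\phi[N(u)^*z]=[N(u)^*z']=[N(z'(u))].$$
Both assertions now follow from \eqref{E:MN}.
\end{proof}

\subsection{Functorial reconstruction of morphisms}

\begin{defn}
An object $x\in\ms X_\Gamma$ is a \emph{presentation} of $\ms X$ if the morphisms
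$U^0\to\ms X$, $U^\infty\to\ms X$ and $E\to U^0\times_{\ms X}U^\infty$ are
epimorphisms.
\end{defn}

In each setting, any $x\in\ms X_\Gamma$ extends to a presentation on a bunch
containing $\Gamma$. Indeed, first add on both sides a family of affine schemes
covering $\ms X$. Then, for each pair of vertices $U\subset U^0$ and
$U'\subset U^\infty$, add as edges an affine \'etale cover of the algebraic space
$U\times_{\ms X}U'$. In settings (II) and (III) all these families can be taken
finite. The same argument gives a presentation of every $Z\in\mc T$.

For a non-empty affine scheme $V$, let $\Box_V$ be the bunch with vertices $a,a'$
on the $0$ side, vertices $b,b'$ on the $\infty$ side, and four edges
$ab,a'b,a'b',ab'$. All of these are copies of $V$, and all maps are identities.
The \emph{holonomy} of an object $(x^0,x^\infty,\xi)$ over $\Box_V$ is the
automorphism $\xi_{ab'}^{-1}\xi_{a'b'}\xi_{a'b}^{-1}\xi_{ab}$. It is trivial
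exactly when the object is isomorphic to one of the form $z(u)$, where $z$ is an
object over $V$ and $u\in V_{\Box_V}$ is given by the identity maps.

\begin{lem}\label{L:descent}
Let $x\in\ms X_\Gamma$ be a presentation. The functor $f\mapsto f(x)$ from the
groupoid of morphisms $\ms X\to\ms Y$ to $\ms Y_\Gamma$ is fully faithful. Its
essential image contains every $y$ satisfying the following condition:
\begin{itemize}
\item[$(*)$] for every morphism $\Box_V\to\Gamma$, if the pullback of $x$ has
trivial holonomy, then so does the pullback of $y$.
\end{itemize}
\end{lem}

\begin{proof}
For a local section of $\ms X$, let $a,a'$ denote local lifts to $U^0$ and $b,b'$
local lifts to $U^\infty$. Each pair $(a,b)$ is a local section of
$R=U^0\times_{\ms X}U^\infty$.

An isomorphism $f(x)\to g(x)$ is a pair of sections $\theta^0,\theta^\infty$ of
the sheaf $\Isom(f,g)$ on $\ms X$, over $U^0$ and $U^\infty$, which agree on $E$.
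They then agree on $R$, so $\theta^0(a)=\theta^\infty(b)$ for all $a,b$. The common
value is independent of $a$ and $b$, so the pair descends uniquely to $\ms X$.
This proves full faithfulness.

Let $y=(y^0,y^\infty,\eta)$ satisfy $(*)$. If local sections $e,e'$ of $E$ have
the same image in $R$, then $(*)$, applied to the square with edges
$e,e',e',e'$, gives $\eta(e)=\eta(e')$. So $\eta$ descends to $R$, and we have
isomorphisms $\eta(a,b):y^0(a)\to y^\infty(b)$. Lift the four pairs formed from
$a,a',b,b'$ locally to $E$. Then $(*)$ shows that $\eta(a',b)^{-1}\eta(a,b)$ is
independent of $b$. These isomorphisms $y^0(a)\to y^0(a')$ satisfy the cocycle
condition, so $y^0$ descends along $U^0\to\ms X$ to a morphism $f:\ms X\to\ms Y$.
By the definition of the descent datum, the $\eta(a,b)$ for varying $a$ glue to an
isomorphism $f(x^\infty)\to y^\infty$. Together with $f(x^0)\cong y^0$, this gives
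$f(x)\cong y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
Choose a presentation $x\in\ms X_\Gamma$. If $f$ and $g$ induce the same
transformation, then $f(x)\cong g(x)$ by Lemma \ref{L:extend}(1). Hence $f\cong g$
by Lemma \ref{L:descent}.

Now let $\phi$ be any transformation. Naturality of $\phi_\Gamma$ and Lemma
\ref{L:extend}(2), applied to $\Box_V$, show that $\phi_\Gamma[x]$ satisfies
$(*)$. So there is $f:\ms X\to\ms Y$ with $[f(x)]=\phi_\Gamma[x]$.

It remains to see that $f$ induces $\phi$. Let $Z\in\mc T$, let $z\in\ms X_Z$, and
let $z'$ represent $\phi[z]$. Choose a presentation $u\in Z_\Delta$ of $Z$. Extend
the object $(x,z(u))$ over $\Gamma\amalg\Delta$ to a presentation
$x'\in\ms X_{\Gamma'}$. As above, there is $f'$ with $[f'(x')]=\phi_{\Gamma'}[x']$.
Restricting to $\Gamma$ gives $f'(x)\cong f(x)$, so $f'\cong f$. Restricting to
$\Delta$ and using Lemma \ref{L:extend}(2) gives $(f'z)(u)\cong z'(u)$. By Lemma
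\ref{L:descent} applied to $Z$, we conclude that $fz\cong f'z\cong z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounded}]
The first assertion is setting (I). If $F_f$ is an isomorphism, then $\ms Y$ is
also bounded, so $F_f^{-1}=F_g$ for some $g$. By injectivity, $gf$ and $fg$ are
isomorphic to the identities.
\end{proof}

\subsection{Quasi-projective and affine test schemes}

\begin{proof}[Proof of Theorem \ref{T:tests}]
Let $\mc T$ be the category of setting (II) in case (1), and that of setting (III)
in cases (2) and (3). We claim that $F_{\ms X}|_{\mc T}$ is the left Kan extension
of $F_{\ms X}|_{\mc C}$, and likewise for $\ms Y$. In case (2) there is nothing to
prove.

In case (1), let $T$ be affine over a quasi-projective scheme. Writing its
coordinate algebra as the union of its quasi-coherent subalgebras of finite type,
we get $T=\varprojlim T_i$, with $T_i$ quasi-projective and affine transition
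maps. Since $\ms X$ is locally of finite presentation,
$F_{\ms X}(T)=\varinjlim F_{\ms X}(T_i)$. (This is \cite[Proposition 4.15(i)]{LMB}
in the affine case, and follows in general by gluing over a finite affine cover.)
The same formula with $\ms X$ replaced by a quasi-projective scheme shows that the
$T\to T_i$ are cofinal among maps from $T$ to objects of $\mc C$. This proves the
claim.

In case (3) the diagonals are quasi-affine, by Zariski's main theorem. We use
\cite[Proposition A.0.4]{EHKSY}: the groupoid-valued functor of points of a smooth
Artin stack with quasi-affine diagonal over a ring is left Kan extended from smooth
algebras. Passing to isomorphism classes commutes with colimits, so the claim
follows.

By the claim, transformations and isomorphisms over $\mc C$ extend uniquely to
$\mc T$. The assertion for quasi-compact $\ms X$ is now Proposition \ref{P:key}.

In general, write $\ms X$ as an increasing union of quasi-compact opens $\ms X_n$,
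$n\in\mathbf N$. An isomorphism $\phi$ gives morphisms $f_n:\ms X_n\to\ms Y$ with
$f_{n+1}|_{\ms X_n}\cong f_n$. Choose one such isomorphism for each $n$ and glue,
obtaining $f:\ms X\to\ms Y$. It induces $\phi$, since the objects of $\mc T$ are
quasi-compact. In the same way $\phi^{-1}$ is induced by some $g$. By Proposition
\ref{P:key}, $gf|_{\ms X_n}$ is isomorphic to the inclusion for every $n$. So $gf$
is an equivalence on $\ms X_T$ for each affine $T$. Similarly $fg$ is an
equivalence on $\ms Y_T$. Hence $f$ is an equivalence over each affine scheme, and
so an isomorphism.
\end{proof}

\section{Unbounded stacks}

\subsection{Summary of results}

The remaining theorems follow from three propositions, which are proved in the next
three subsections.

\begin{prop}\label{P:positive}
Let $\ms X$ and $\ms Y$ have representable diagonals.
\begin{enumerate}
\item If $\dlim2$ vanishes on all small systems, then every isomorphism
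$F_{\ms X}\to F_{\ms Y}$ is induced by an isomorphism $\ms X\to\ms Y$.
\item If $\kappa$ is weakly compact, then
$[\ms X,\ms Y]\to\Hom(F_{\ms X},F_{\ms Y})$ is bijective.
\end{enumerate}
\end{prop}

\begin{prop}\label{P:negative}
Let $S$ be non-empty and let $A$ be a small system.
\begin{enumerate}
\item If $\dlim1A\ne0$, there is a quasi-algebraic sheaf $X$ with a non-trivial
line bundle whose pullback to every scheme over $X$ is trivial.
\item If $\dlim2A\ne0$, there are a quasi-algebraic sheaf $X$ and a quasi-algebraic
$\G_m$-gerbe $\ms X$ over $X$ such that $\ms X$ and $X\times\B\G_m$ have isomorphic
functors but are not isomorphic as stacks.
\end{enumerate}
\end{prop}

\begin{prop}\label{P:sets}
Suppose that $\kappa$ is not weakly compact.
\begin{enumerate}
\item There is a small system $A$ with $\dlim1A\ne0$.
\item If $V=L$, there is a small system $A$ with $\dlim2A\ne0$.
\end{enumerate}
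\end{prop}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:morphisms} and Corollary
\ref{C:undecidable}]
In Theorem \ref{T:main}, (3) implies (2) by Proposition \ref{P:positive}(1), (2)
clearly implies (1), and (1) implies (3) by Proposition \ref{P:negative}(2). Weak
compactness implies (2) by Proposition \ref{P:positive}(2). The last assertion is
Proposition \ref{P:sets}(2).

Theorem \ref{T:morphisms} follows from Propositions \ref{P:positive}(2),
\ref{P:sets}(1) and \ref{P:negative}(1).

For the corollary, a model with $\kappa$ weakly compact gives a positive answer.
Inaccessible cardinals remain inaccessible in the constructible universe $L$ of that
model. Taking for $\kappa$ the least inaccessible cardinal of $L$ gives a negative
answer in $L$.
\end{proof}

\subsection{Exhaustion by bounded substacks}

\begin{proof}[Proof of Proposition \ref{P:positive}]
There are $\kappa$ schemes, and each fiber of $\ms X$ has a small set of isomorphism
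classes. So there is a family $(x_\xi)_{\xi<\kappa}$ of objects representing all
isomorphism classes in all fibers. Let $\ms X_\alpha\subset\ms X$ be the full
substack of objects which are fppf locally pullbacks of the $x_\xi$ with
$\xi\le\alpha$. It is bounded and has representable diagonal, and every object of
$\ms X$ lies in some $\ms X_\alpha$. A $2$-isomorphism between morphisms out of
$\ms X_\alpha$ is determined by its values on the $x_\xi$ with $\xi\le\alpha$. Hence
the $2$-isomorphisms between two such morphisms form a small set.

Let $\phi:F_{\ms X}\to F_{\ms Y}$ be given. By Theorem \ref{T:bounded}, its
restriction to $F_{\ms X_\alpha}$ is induced by some $f_\alpha:\ms X_\alpha\to\ms Y$,
and there exist isomorphisms $\theta_{\alpha\beta}:f_\beta|_{\ms X_\alpha}\to f_\alpha$
for $\alpha<\beta$. Suppose that they can be chosen so that
\begin{equation}\label{E:coherent}
\theta_{\alpha\beta}\theta_{\beta\gamma}=\theta_{\alpha\gamma}
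\quad\text{on }\ms X_\alpha\qquad(\alpha<\beta<\gamma).
\end{equation}
Then the $f_\alpha$ glue to a morphism $f$ with $f|_{\ms X_\alpha}\cong f_\alpha$.
Explicitly, on an object use $f_\alpha$ for the least possible $\alpha$, and on an
arrow use any sufficiently large $f_\beta$, conjugated by the $\theta$'s. This $f$
induces $\phi$.

(1) Suppose that $\phi$ is an isomorphism, and define $\ms Y_\alpha\subset\ms Y$
using the classes $\phi[x_\xi]$. Then $\phi$ identifies $F_{\ms X_\alpha}$ with
$F_{\ms Y_\alpha}$, so $f_\alpha$ is an isomorphism onto $\ms Y_\alpha$ by Theorem
\ref{T:bounded}. Let $Z_\alpha$ be the group of $2$-automorphisms of the identity of
$\ms X_\alpha$. These groups are abelian and form a small system under restriction.

The group $Z_\alpha$ acts on the isomorphisms $\theta:g\to g'$ between morphisms
$\ms X_\alpha\to\ms Y$ by $z\cdot\theta=\theta\circ g(z)=g'(z)\circ\theta$. The action
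is simply transitive when $g$ and $g'$ are fully faithful and isomorphic. Thus any
choice of the $\theta_{\alpha\beta}$ defines a $2$-cochain $c$ by
$$\theta_{\alpha\beta}\theta_{\beta\gamma}=c(\alpha,\beta,\gamma)\cdot\theta_{\alpha\gamma}.$$
Bracketing $\theta_{\alpha\beta}\theta_{\beta\gamma}\theta_{\gamma\delta}$ in two ways
shows that $c$ is a cocycle. By hypothesis $c=db$, and the isomorphisms
$b(\alpha,\beta)^{-1}\cdot\theta_{\alpha\beta}$ satisfy \eqref{E:coherent}. The
resulting $f$ restricts to an isomorphism $\ms X_\alpha\to\ms Y_\alpha$ for every
$\alpha$, so it is an isomorphism.

(2) For $\delta<\kappa$, consider the small set of families
$(\theta_{\alpha\beta})_{\alpha<\beta\le\delta}$ satisfying \eqref{E:coherent}. It is
non-empty: choose the $\theta_{\alpha\delta}$ arbitrarily, and put
$\theta_{\alpha\beta}=\theta_{\alpha\delta}\theta_{\beta\delta}^{-1}$. By weak
compactness the inverse limit of these sets is non-empty, so $\phi$ is induced by a
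morphism. If $F_f=F_g$, the small sets $\Isom(f|_{\ms X_\alpha},g|_{\ms X_\alpha})$ are
non-empty by Theorem \ref{T:bounded}. An element of their inverse limit is an
isomorphism $f\to g$.
\end{proof}

\subsection{Phantom gerbes}

We first recall the gerbe of a \v Cech cocycle. Let $G$ be $\G_m$ or $\G_a$, written
multiplicatively. Let $W$ be an $S$-scheme, possibly outside the universe, with a
cover by open subschemes $W_i$ lying in the universe. Order the indices totally, and
let $c$ be a \v Cech $2$-cocycle with values in $G$. An object of $\ms G_c$ over $T$
consists of a morphism $T\to W$, a $G$-torsor $P_i$ on the preimage $T_i$ of each
$W_i$, and isomorphisms $\theta_{ij}:P_j\to P_i$ on $T_i\cap T_j$ for $i<j$, such that
$\theta_{ij}\theta_{jl}=c_{ijl}\theta_{il}$.

These objects satisfy fpqc descent, because $G$-torsors do. Since $c$ is a cocycle,
$(P,\theta)\mapsto P_i$ is an isomorphism from $\ms G_c|_{W_i}$ to $W_i\times\B G$.

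\begin{lem}\label{L:gerbe}
Let $\mc C$ be a full subcategory of $S$-schemes such that every morphism from an
object of $\mc C$ to $W$ factors through some $W_i$.
\begin{enumerate}
\item On $\mc C$, the functors of $\ms G_c$ and $W\times\B G$ are isomorphic over $W$.
\item If $\HH^1(W_i,G)=0$ for all $i$ and $c$ is not a coboundary, then $\ms G_c\to W$
has no section.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), send $(P,\theta)$ to the class of $P_i$, for any $i$ with $T_i=T$. The
$\theta_{ij}$ show that this class does not depend on $i$. The map is therefore
natural, and it is bijective by the local description of $\ms G_c$. For (2), a section
gives torsors $P_i$ on the $W_i$. Once these are trivialized, the $\theta_{ij}$ form a
cochain with coboundary $c$.
\end{proof}

We now realize a given derived limit inside the \v Cech cohomology of $\G_m$.

\begin{lem}\label{L:free}
If $n\ge1$ and $\dlim nA\ne0$ for some small system $A$, then the same holds for a small
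system of free abelian groups.
\end{lem}

\begin{proof}
Let $c$ be an $n$-cocycle which is not a coboundary. Embed $A$ in the small system
$I_\alpha=\prod_{\xi\le\alpha}A_\xi$. Define a cochain $a$ with values in $I$ by letting
the $\xi$-component of $a(\alpha_1,\dots,\alpha_n)$ be $c(\xi,\alpha_1,\dots,\alpha_n)$
for $\xi<\alpha_1$, and $0$ for $\xi=\alpha_1$. The cocycle condition gives $da=c$.

Let $\Z[I_\alpha]\to I_\alpha$ be the canonical surjection from the free abelian group on
the set $I_\alpha$, and let $A'_\alpha$ be the preimage of $A_\alpha$. It is free, being a
subgroup of a free abelian group. Lift $a$ to a cochain $a'$ with values in $\Z[I]$. Then
$da'$ is a cocycle with values in $A'$ which maps to $c$, so it is not a coboundary in
$A'$.
\end{proof}

\begin{lem}\label{L:telescope}
Let $k$ be a field and $A$ a small system of free abelian groups. There is a chain of open
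immersions of affine $k$-schemes $(W_\alpha)_{\alpha<\kappa}$ such that
$\Pic W_\alpha=0$ for all $\alpha$, and $A$ is a direct summand of the system
$(\mc O(W_\alpha)^\times)$.
\end{lem}

\begin{proof}
We build a mapping telescope of the tori $\Spec Q_\alpha$, where $Q_\alpha=k[A_\alpha]$. The
group algebra $Q_\alpha$ is a Laurent polynomial ring. It is therefore factorial, with unit
group $k^\times\times A_\alpha$. Put
$$R_\alpha=Q_\alpha[y_\alpha^{\pm1}]\oplus\bigoplus_{\xi<\alpha}y_\xi Q_\xi[y_\xi].$$
Multiply in the usual way within each summand, and set
$$(ry_\xi^m)(r'y_\eta^n)=r\,(r'|_\xi)\,y_\xi^m\qquad\text{for }\xi<\eta\le\alpha.$$
Any product of monomials is thus computed by restricting all coefficients to the least index
which occurs, and setting the variables of larger index equal to $1$. So $R_\alpha$ is a
commutative ring, and it is small. Put $W_\alpha=\Spec R_\alpha$.

For $\alpha<\beta$, define $\rho:R_\beta\to R_\alpha$ to be the inclusion on the summands of
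index at most $\alpha$, and by $ry_\eta^n\mapsto r|_\alpha$ for $\eta>\alpha$. These maps are
ring homomorphisms, compatible with composition. The summands of index at most $\alpha$ form an
ideal $J\subset R_\beta$. It contains $y_\alpha$ and $\rho$ is injective on it, so $y_\alpha$
kills $\ker\rho$. Every element of $R_\alpha$ is carried into $\rho(J)$ by a power of the unit
$y_\alpha$. Hence $R_\alpha=R_\beta[1/y_\alpha]$, and $W_\alpha$ is open in $W_\beta$.

For a finite set $\Phi$ of ordinals less than $\alpha$, let $R_\Phi\subset R_\alpha$ be the
subring formed by the summands with index in $\Phi\cup\{\alpha\}$. If $\xi=\min\Phi$ and
$\Phi'=\Phi\smallsetminus\{\xi\}$, then
$$R_\Phi=R_{\Phi'}\times_{Q_\xi}Q_\xi[y_\xi].$$
Here the first map to $Q_\xi$ sets all variables equal to $1$, and the second sets $y_\xi=0$.
The second map is surjective, so there is an exact sequence \cite[Theorem I.3.10]{We}
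$$1\to R_\Phi^\times\to R_{\Phi'}^\times\times Q_\xi[y_\xi]^\times\to Q_\xi^\times
\to\Pic R_\Phi\to\Pic R_{\Phi'}\times\Pic Q_\xi[y_\xi].$$
We have $Q_\xi[y_\xi]^\times=Q_\xi^\times$ and $\Pic Q_\xi[y_\xi]=0$. Therefore the retraction
$R_\Phi\to R_{\Phi'}$ is bijective on units and injective on Picard groups. Induction on $\Phi$
and passage to the union give
$$\Pic R_\alpha=0,\qquad
R_\alpha^\times=Q_\alpha[y_\alpha^{\pm1}]^\times=k^\times\times A_\alpha\times y_\alpha^{\Z}.$$
As $\rho(y_\beta)=1$, the transition maps respect this decomposition.
\end{proof}

The union of the $W_\alpha$ is too large to have small sets of points. We cut it down by a
condition on the cardinalities of residue fields. This device comes from Waterhouse's example of
a functor with no fpqc sheafification \cite{Wa}.

\begin{proof}[Proof of Proposition \ref{P:negative}]
By Lemma \ref{L:free} we may assume that the $A_\alpha$ are free. Let $k$ be a residue field of
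$S$, take $W_\alpha$ as in Lemma \ref{L:telescope}, and let $W=\bigcup W_\alpha$. This is a
scheme outside the universe. Since $\kappa$ is regular, every morphism to $W$ from a scheme in
the universe factors through some $W_\alpha$. The \v Cech complex of $\G_m$ for the cover
$(W_\alpha)$ is the cochain complex of the system $(R_\alpha^\times)$. So its $n$th cohomology
contains $\dlim nA$ as a direct summand.

For a point $t$ of a scheme, put $\lambda(t)=\max(\aleph_0,|k(t)|)$, an ordinal less than
$\kappa$. Define
$$X(T)=\{w\in\Hom_S(T,W)\ :\ w(t)\in W_{\lambda(t)}\text{ for all }t\in T\}.$$
This is a subfunctor of $W$, because $\lambda(t')\ge\lambda(t)$ when $t'$ maps to $t$. It is an
fppf sheaf, because every fppf cover of $T$ has a point over $t$ with residue field finite over
$k(t)$. Finally $X(T)\subset W_\lambda(T)$ for $\lambda=\sup_t\lambda(t)<\kappa$, so $X(T)$ is
small.

On the other hand, $X\to W$ is surjective locally in the fpqc topology. Indeed, given
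$T\to W_\alpha$, choose a small field extension $K/k$ with $|K|>\alpha$. Then
$T\otimes_kK\to W$ lies in $X$. Thus $T\times_WX$ is an fpqc covering sieve of $T$ for every
$T\to W$. It follows that
\begin{equation}\label{E:fpqc}
\text{an fpqc stack over $W$ which has a section over $X$ has a section over $W$.}
\end{equation}

Let $c$ be any \v Cech $2$-cocycle with values in $\G_m$, and put $\ms X=\ms G_c\times_WX$. Its
fiber categories are equivalent to small ones. We check that it is quasi-algebraic. Any finite
collection of its objects lies over a single $W_\alpha$, where $\ms X$ is a full substack of
$W_\alpha\times\B\G_m$. So the diagonal of $\ms X$ is affine and its inertia is $\G_m$. This
gives conditions (1) and (2) of Definition \ref{D:qa}. Condition (3) holds for
$W_\alpha\times\B\G_m$, by Milnor patching of line bundles. It passes to $\ms X$, because
$Z\to U\amalg_{U_0}Z$ is a surjective closed immersion, while membership in $X$ depends only on
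points and their residue fields. The same argument shows that $X$ and $X\times\B\G_m$ are
quasi-algebraic.

(1) A non-zero class in $\dlim1A$ gives a non-trivial line bundle on $W$ which is trivial on
every $W_\alpha$, and hence on every scheme over $X$. By \eqref{E:fpqc}, applied to its sheaf of
trivializations, it is non-trivial on $X$.

(2) Let $c$ represent a non-zero class in $\dlim2A$. By Lemma \ref{L:gerbe}(1),
$F_{\ms X}\cong F_{X\times\B\G_m}$. By Lemma \ref{L:gerbe}(2) and \eqref{E:fpqc}, the morphism
$\ms X\to X$ has no section, whereas $X\times\B\G_m\to X$ has one. Each of these is the
canonical morphism from the stack to the sheafification of its functor. So the two stacks are
not isomorphic.
\end{proof}

\subsection{Derived limits}

The ideas in this subsection are not new. Part (1) of Proposition \ref{P:sets} linearizes an
Aronszajn tree. Part (2) is a form of the theorem of Bergfalk and Lambie-Hanson \cite{BL} on the
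non-vanishing of the cohomology of ordinals in $L$. They also prove that this cohomology
vanishes at weakly compact cardinals. We include proofs for completeness.

\begin{proof}[Proof of Proposition \ref{P:sets}(1)]
Let $(T_\alpha)$ be an inverse system of non-empty small sets with empty limit. Let $A_\alpha$ be
the kernel of the degree map $\Z[T_\alpha]\to\Z$, and choose $t_\alpha\in T_\alpha$. Then
$c(\alpha,\beta)=t_\beta|_\alpha-t_\alpha$ is a cocycle. If $c=da$, the elements
$t_\alpha-a(\alpha)$ have degree $1$ and are compatible under restriction. The sizes of their
supports are finite and non-decreasing. As $\kappa$ has uncountable cofinality, they are
eventually constant. From then on the supports map bijectively to one another, which yields an
element of $\varprojlim T_\alpha$. This is a contradiction.
\end{proof}

For the rest of this subsection, $A_\alpha$ is the group of finitely supported functions
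$\alpha\to\Z$, and the transition maps are restrictions.

\begin{lem}\label{L:omega1}
If $\gamma<\kappa$ has cofinality $\omega_1$, there is a $1$-cocycle on $\gamma$ which is not a
coboundary.
\end{lem}

\begin{proof}
The classical construction of an Aronszajn tree \cite[proof of Theorem II.5.9]{Ku} gives
injections $u_i:i\to\mathbf N$, for $i<\omega_1$, such that $u_j|_i$ and $u_i$ differ at only
finitely many points when $i<j$. Let $(\gamma_i)_{i<\omega_1}$ be increasing and cofinal in
$\gamma$. For $\alpha<\gamma$, let $i(\alpha)$ be the countable ordinal $\{i:\gamma_i<\alpha\}$.
Define $v_\alpha:\alpha\to\Z$ by $v_\alpha(\gamma_i)=u_{i(\alpha)}(i)$, and by $0$ elsewhere.

Then $z(\alpha,\beta)=v_\beta|_\alpha-v_\alpha$ is a cocycle with values in $A$. If $z=da$, the
functions $v_\alpha-a(\alpha)$ glue to a function $v:\gamma\to\Z$, and $i\mapsto v(\gamma_i)$ is
finite-to-one on every countable ordinal. This is impossible, since it has an infinite fiber and
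every countable subset of $\omega_1$ is bounded.
\end{proof}

We use the following theorem of Jensen \cite[\S6]{Je}; for this form of (1), see
\cite[Theorem VII.1.2$'$]{De}.

\begin{thm}[Jensen]\label{T:jensen}
Assume that $V=L$ and that $\kappa$ is not weakly compact. Every stationary set of limit ordinals
in $\kappa$ has a stationary subset $\Sigma$ with the following properties.
\begin{enumerate}
\item There are closed unbounded sets $C_\gamma\subset\gamma$, for all limit ordinals
$\gamma<\kappa$, such that $\beta\notin\Sigma$ and $C_\beta=C_\gamma\cap\beta$ whenever
$\beta<\gamma$ is a limit point of $C_\gamma$.
\item $\diamondsuit(\Sigma)$ holds: there are sets $B_\gamma\subset\gamma$ such that every
$B\subset\kappa$ satisfies $B\cap\gamma=B_\gamma$ for a stationary set of $\gamma\in\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition \ref{P:sets}(2)]
Apply Theorem \ref{T:jensen} to the set of ordinals of cofinality $\omega_1$. A $1$-cochain is an
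integer-valued function of triples of ordinals, so it can be coded by a set of ordinals,
compatibly with restriction to every infinite cardinal. Hence $\diamondsuit(\Sigma)$ gives
$1$-cochains $g_\gamma$ on $\gamma$, for $\gamma\in\Sigma$, such that every $1$-cochain on
$\kappa$ restricts to $g_\gamma$ for some $\gamma\in\Sigma$. Fix a well-ordering of $V_\kappa$.

We construct a $2$-cocycle $c$ by recursion on its last argument. A \emph{primitive on $\gamma$}
is a $1$-cochain $s$ on $\gamma$ with $ds=c$ on $\gamma$. If $c$ is already defined on $\gamma$,
then setting $c(\alpha,\beta,\gamma)=b^\gamma(\alpha,\beta)$ extends it to a cocycle on
$\gamma+1$ exactly when $b^\gamma$ is a primitive on $\gamma$. So our task is to choose the
primitives $b^\gamma$. Once $b^\beta$ is chosen, call a primitive on $\beta$ \emph{good} if it
differs from $b^\beta$ by a coboundary. We make two observations.
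\begin{itemize}
\item[(a)] If $s$ is a primitive on an ordinal larger than $\beta$, its restriction to $\beta$ is
good. Indeed, the equation $ds(\alpha,\alpha',\beta)=b^\beta(\alpha,\alpha')$ says that
$b^\beta-s$ is the coboundary of $\alpha\mapsto s(\alpha,\beta)$.
\item[(b)] If $\beta<\beta'$, a good primitive $s$ on $\beta$ extends to a good primitive on
$\beta'$. Indeed, by (a) we have $s=b^{\beta'}+da$ on $\beta$, and we may extend $a$ by zero.
\end{itemize}

Let $b^0$ be the empty cochain. Let $b^{\beta+1}$ be $b^\beta$, extended by
$b^{\beta+1}(\alpha,\beta)=0$. This is a primitive.

Now let $\gamma$ be a limit ordinal. We define primitives $s^\gamma_\beta$ on $\beta$, for
$\beta\in C_\gamma\cup\{\gamma\}$, each extending the earlier ones and good when $\beta<\gamma$.
At the least element $\beta$ of $C_\gamma$, take $b^\beta$. To pass from one element of
$C_\gamma$ to the next, take the least good extension in the fixed well-ordering; one exists by
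(b). At limit points of $C_\gamma$, including $\gamma$, take the union. We must check that the
union is good at a limit point $\beta<\gamma$. Since $C_\beta=C_\gamma\cap\beta$, the recursion up
to $\beta$ is the one performed at stage $\beta$, so $s^\gamma_\beta=s^\beta_\beta$. Since
$\beta\notin\Sigma$, this equals $b^\beta$ by the following rule, already applied at stage
$\beta$.

If $\gamma\notin\Sigma$, put $b^\gamma=s^\gamma_\gamma$. If $\gamma\in\Sigma$, take $z$ as in
Lemma \ref{L:omega1}, and choose $b^\gamma\in\{s^\gamma_\gamma,\ s^\gamma_\gamma+z\}$ so that
$g_\gamma-b^\gamma$ is not a coboundary.

This defines $c$ on $\kappa$. Suppose that $c=ds$. Then $s$ restricts to $g_\gamma$ for some
$\gamma\in\Sigma$, and this restriction is good by (a). This contradicts the choice of $b^\gamma$.
\end{proof}

\subsection{Counterexamples}\label{S:counter}

We finish by examining the hypotheses of Theorems \ref{T:tests} and \ref{T:bounded}. No extra
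set-theoretic assumptions are used here. The first example shows that countability is needed in
Theorem \ref{T:tests}(1).

\begin{prop}
There are two non-isomorphic smooth irreducible Artin stacks over $\CC$, each with affine
diagonal and covered by $\aleph_1$ open substacks of finite type, whose functors are isomorphic on
the category of all quasi-compact $\CC$-schemes.
\end{prop}

\begin{proof}
Identify $\omega_1$ with a subset of $\CC$. Glue the planes $D_a=\Spec\CC[x,z_a]$, for
$a\in\omega_1$, along $D^*=\Spec\CC[x^{\pm1},y]$ by $y=a+xz_a$. Call the result $D$. For a finite
non-empty $\Phi\subset\omega_1$, the open subscheme $D_\Phi=\bigcup_{a\in\Phi}D_a$ is the affine
Danielewski surface $xz=\prod_{a\in\Phi}(y-a)$. So $W=D\times D$ is smooth, irreducible and
separated, and it is the directed union of the affine opens $D_\Phi\times D_\Phi$. This cover
computes $\HH^2(W,\mc O)$. By Lemma \ref{L:gerbe}, it suffices to show that
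$\HH^2(W,\mc O)\ne0$: we can then take $\ms G_c$ and $W\times\B\G_a$ for a non-zero class $c$.

Let $x,x'$ be the functions on $W$ coming from the two factors. They define a flat morphism to the
plane, so $\mc O$ has the resolution
$$\mc O\big[\tfrac1{xx'}\big]\longrightarrow
\frac{\mc O[\frac1{xx'}]}{\mc O[\frac1{x'}]}\oplus\frac{\mc O[\frac1{xx'}]}{\mc O[\frac1x]}
\longrightarrow\frac{\mc O[\frac1{xx'}]}{\mc O[\frac1x]+\mc O[\frac1{x'}]}.$$
The locus $x=0$ in $D$ is a topological disjoint union of lines, one in each $D_a$. It follows
that the four sheaves displayed are acyclic. Their global sections are the products of their
sections over the affine schemes $D^*\times D^*$, $(D_a\times D^*)_a$, $(D^*\times D_b)_b$ and
$(D_a\times D_b)_{a,b}$, respectively. Each section of the second sheaf over $D_a\times D^*$ is
killed by a power of $x$, and similarly for the third sheaf and $x'$. Thus, if a section
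$(c_{ab})$ of the last sheaf has trivial class in $\HH^2(W,\mc O)$, there are functions
$n,m:\omega_1\to\mathbf N$ with $x^{n(a)}x'^{m(b)}c_{ab}=0$ for all $a,b$.

Choose $r:\omega_1\times\omega_1\to\mathbf N$ such that $a\mapsto r(a,b)$ is injective on
$\{a<b\}$ for each $b$, and put $c_{ab}=(xx')^{-r(a,b)}$. If its class were trivial, we would have
$r(a,b)\le\max(n(a),m(b))$ for all $a,b$. But $n$ is constant on some countably infinite set.
Taking $b$ above that set contradicts injectivity.
\end{proof}

Affine schemes do not distinguish $\B\G_a$ from $S$, so Theorem \ref{T:tests}(2) does not extend
to all Artin stacks. For morphisms, the Deligne--Mumford condition on the target is exactly what
is needed.

\begin{prop}
Let $\ms Y$ be an Artin stack which is not Deligne--Mumford. There are a scheme $X$, projective
over a field, and two non-isomorphic morphisms $X\to\ms Y$ which become isomorphic on every affine
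$X$-scheme.
\end{prop}

\begin{proof}
The diagonal of $\ms Y$ is not unramified. So there are a field $K$ and an object $y\in\ms Y_K$
whose automorphism group $G$ has a non-zero vector $v$ in its Lie algebra $\mathfrak g$. The rule
$a\mapsto\epsilon av$ defines a homomorphism $h:\G_a\to G$ over the dual numbers $K[\epsilon]$.
Let $C$ be an elliptic curve over $K$, let $(a_{ij})$ represent a non-zero class in
$\HH^1(C,\mc O)$ on an affine cover $(C_i)$, and put $X=C[\epsilon]$. Compare $y_X$ with its twist
by the cocycle $h(a_{ij})$. They are isomorphic on every affine $X$-scheme, since $(a_{ij})$
becomes a coboundary there.

Suppose that they are isomorphic on $X$. Then $h(a_{ij})=g_ig_j^{-1}$ with
$g_i\in G(C_i[\epsilon])$. The reductions of the $g_i$ modulo $\epsilon$ glue to some $g\in G(C)$.
Replacing $g_i$ by $g_ig^{-1}$, we may assume that $g_i\in\mc O(C_i)\otimes\mathfrak g$. Then
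$[a_{ij}]\otimes v=0$ in $\HH^1(C,\mc O)\otimes\mathfrak g$, a contradiction.
\end{proof}

\begin{remark}
Some hypothesis on the diagonals is needed in Theorem \ref{T:bounded}. Fix a geometric point
$\Spec k\to S$. Let $\ms Y_T$ be the groupoid of $\Z/2\Z$-torsors on the discrete set $T(k)$. This
is an fppf stack, because $T\mapsto T(k)$ preserves fiber products and takes covers to jointly
surjective families. It has the same functor as $S$, but it has non-trivial automorphisms.
\end{remark}

\end{document}
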